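\documentclass[reqno,oneside,12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,mathtools,shuffle}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sh}{\mathbin{\shuffle}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\lt}{\mathrm{lt}}
\newcommand{\dmr}{\mathfrak{dmr}}
\newcommand{\grt}{\mathfrak{grt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
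\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Double shuffle relations modulo two]{Two obstructions for the double shuffle relations modulo two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The pentagon equation was recently shown, by reduction modulo $2$, to give all motivic relations among multiple zeta values. We show that two direct ways of carrying that proof over to the double shuffle relations, and hence to the Kashiwara--Vergne relation, fail. First, modulo $2$ the double shuffle relations close up on the indices without ones, but their quotient grows exponentially faster than Zagier's dimension. Second, their leading terms for the filtration by the number of odd entries have solutions which the pentagon equation excludes. Whether either family is exhaustive over $\bbQ$ is not decided here.
\end{abstract}
\maketitle
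\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\subsection{Motivation}
Kawamura and Maesaka \cite{km} identified the Kashiwara--Vergne equations with a part of the regularized double shuffle relations of \emph{multiple zeta values} (\emph{MZVs}), namely the part in which one factor of the harmonic product has depth one. The two main questions about these families are whether they are exhaustive and whether they imply the duality relation. This paper answers neither question, and its results are much more modest. They concern the method that recently settled the first question for the pentagon equation, and they exhibit two points where it breaks down for the double shuffle relations.

\subsection{Words and products}
Put $\fH\coloneqq\bbZ\langle e_{0},e_{1}\rangle$ and $y_{k}\coloneqq e_{0}^{k-1}e_{1}$. We drop the sign used in \cite{km}, which disappears modulo $2$. We consider the subrings
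\[
\fH^{\ge 2}\coloneqq\bbZ\langle y_{2},y_{3},\ldots\rangle
\ \subset\ \fH^{0}\coloneqq\bbZ\oplus e_{0}\fH e_{1}
\ \subset\ \fH^{1}\coloneqq\bbZ\langle y_{1},y_{2},\ldots\rangle,
\]
graded by the weight, for which $y_{k}$ has degree $k$. The numbers $k_{1},\ldots,k_{r}$ are the \emph{entries} of the word $y_{k_{1}}\cdots y_{k_{r}}$.

The shuffle product on $\fH$ and the harmonic product on $\fH^{1}$ have the unit $1$ and are determined by
\begin{align*}
e_{i}u\sh e_{j}v&=e_{i}(u\sh e_{j}v)+e_{j}(e_{i}u\sh v),\\
y_{k}u\ast y_{l}v&=y_{k}(u\ast y_{l}v)+y_{l}(y_{k}u\ast v)+y_{k+l}(u\ast v).
\end{align*}
For $u,v\in\fH^{0}$, the element
\[\ds(u,v)\coloneqq u\sh v-u\ast v\]
is a relation among MZVs \cite{ikz}. A word with all entries in $\{2,3\}$ is a \emph{Hoffman word}. The number $d_{n}$ of Hoffman words of weight $n$ is given by $\sum_{n}d_{n}t^{n}=(1-t^{2}-t^{3})^{-1}$.

\subsection{Recent proofs and our main theorem}
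Brown \cite{brown} proved that the Hoffman words give a basis of the motivic MZVs. That the pentagon equation leaves no larger space is the Deligne--Drinfeld conjecture. It was proved by OpenAI \cite{openai}, and the proof was simplified by Willwacher \cite{willwacher} and by Enriquez--Schneps \cite{es}. Hirose \cite{hirose} gave another proof, which reduces every MZV to Hoffman words over $\bbZ_{(2)}$. These arguments work modulo $2$ and rely on two devices:
\begin{enumerate}
\item the quotient by the square of a generator, which is primitive in characteristic $2$;
\item the filtration by the number of odd entries.
\end{enumerate}

There are good reasons to try the first device on the double shuffle relations. Machide's computations \cite{machide} suggest that the regularized double shuffle relations stay exhaustive modulo $2$. By Hirose--Maesaka--Seki--Watanabe \cite{hmsw}, the indices without ones span all MZVs over $\bbZ$. Finally, $\fH^{\ge 2}\otimes\bbF_{2}$ is closed under both products (Lemma \ref{lem:closed}). Thus the relations $\ds(u,v)$ with $u,v\in\fH^{\ge2}$, which are the restricted double shuffle relations of \cite{bt}, form a closed system modulo $2$.

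\begin{definition}
Let $\cJ$ be the ideal of $(\fH^{\ge2}\otimes\bbF_{2},\ast)$ generated by the elements $\ds(u,v)$ with $u,v\in\fH^{\ge2}$. We denote by $\cB=\bigoplus_{n}\cB_{n}$ the quotient by $\cJ$.
\end{definition}

If this system were exhaustive, we would have $\dim\cB_{n}=d_{n}$.

\begin{theorem}[$=$ Theorem \ref{thm:main_body}]\label{thm:main}
We have the coefficientwise inequality
\[\sum_{n\ge0}(\dim_{\bbF_{2}}\cB_{n})\,t^{n}\ \ge\ \frac{1}{1-t^{2}-t^{3}-t^{15}}.\]
In particular, $\dim\cB_{n}>d_{n}$ for $n=15$ and for every $n\ge17$, and the ratio $\dim\cB_{n}/d_{n}$ grows exponentially.
\end{theorem}

It follows that these relations cannot give Hirose's theorem, whichever $2$-integral rule is added to eliminate the ones (Corollary \ref{cor:integral}).

\subsection{The second obstruction and organization}
Part \ref{part:one} proves Theorem \ref{thm:main}. Part \ref{part:two} deals with the second device. For the pentagon equation, the key step is that the part of a solution with the fewest odd entries is detected by the words with entries in $\{1,2\}$ (cf.~\cite[Proposition 2]{es}). We show that the leading terms of the harmonic relations do not force this. The leading term of a Lie polynomial is defined in \S\ref{subsec:leading}.

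\begin{theorem}[$=$ Theorem \ref{thm:second_body}]\label{thm:second}
Let $n=17$, or let $n\ge21$ be odd. There is a Lie polynomial of weight $n$ over $\bbF_{2}$ whose leading term is nonzero, satisfies the leading terms of all harmonic relations, and consists of words with exactly one odd entry and with some entry at least $4$.
\end{theorem}

\begin{remark}
Neither theorem conflicts with Machide's data. The full system also has relations whose factors contain ones, and its linear combinations can have new leading terms. The theorems show that a proof modulo $2$ has to use such relations and such cancellations.
\end{remark}

\part{Indices without ones}\label{part:one}
\section{Two coproducts}
\subsection{Notations}
From now on, we put
\[\cV\coloneqq\fH\otimes\bbF_{2},\qquad\cW\coloneqq\fH^{1}\otimes\bbF_{2},\qquad\cW_{0}\coloneqq\fH^{\ge2}\otimes\bbF_{2},\]
and regard them as algebras under concatenation. We write $\langle\ \mid\ \rangle$ for the pairing in which the words are orthonormal. The three algebras carry the multiplicative coproducts
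\begin{align*}
\Delta(e_{i})&=e_{i}\otimes1+1\otimes e_{i},\\
\Delta_{\ast}(y_{k})&=y_{k}\otimes1+1\otimes y_{k}+\sum_{\substack{i+j=k\\ i,j\ge1}}y_{i}\otimes y_{j},\\
\Delta_{0}(y_{k})&=y_{k}\otimes1+1\otimes y_{k}+\sum_{\substack{i+j=k\\ i,j\ge2}}y_{i}\otimes y_{j}.
\end{align*}
They are dual to $\sh$ on $\cV$, to $\ast$ on $\cW$, and to $\ast$ on $\cW_{0}$, respectively.

\begin{lemma}\label{lem:closed}
The subspace $\cW_{0}$ is closed under the shuffle product.
\end{lemma}
\begin{proof}
The nonempty words of $\cW_{0}$ are those that begin with $e_{0}$, end with $e_{1}$ and do not contain $e_{1}^{2}$. Let $u,v$ be two of them. Every word in $u\sh v$ begins with $e_{0}$ and ends with $e_{1}$.

Let $I\subset\cV$ be the two-sided ideal generated by $e_{1}^{2}$. Since $e_{1}^{2}$ is primitive, we have $\Delta(I)\subset I\otimes\cV+\cV\otimes I$. Hence $\langle f\mid u\sh v\rangle=\langle\Delta(f)\mid u\otimes v\rangle=0$ for every $f\in I$, so no word containing $e_{1}^{2}$ occurs in $u\sh v$.
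\end{proof}

\subsection{Common primitive elements}
Define an algebra homomorphism
\[\iota\colon\cW_{0}\to\cV,\qquad y_{k}\mapsto[e_{0}^{k-1},e_{1}]=e_{0}^{k-1}e_{1}+e_{1}e_{0}^{k-1}.\]

\begin{lemma}\label{lem:iota}
We have $\langle\iota(w)\mid u\rangle=\langle w\mid u\rangle$ for all $w,u\in\cW_{0}$.
\end{lemma}
\begin{proof}
Let $w=y_{k_{1}}\cdots y_{k_{r}}$ and expand $\iota(w)$ by choosing one of the two summands in each factor. Suppose that the second summand is chosen somewhere, for the first time in the $j$-th factor. If $j=1$, the resulting word begins with $e_{1}$. If $j>1$, it contains $e_{1}^{2}$. Thus the only term that is a word of $\cW_{0}$ is $w$ itself.
\end{proof}

\begin{definition}
An element $w\in\cW_{0}$ is \emph{doubly primitive} if $w$ is primitive for $\Delta_{0}$ and $\iota(w)$ is primitive for $\Delta$. We denote by $\cA\subset\cW_{0}$ the graded unital subalgebra generated by these elements.
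\end{definition}

\begin{proposition}\label{prop:annihilate}
We have $\langle\cA\mid\cJ\rangle=0$. Consequently $\dim\cB_{n}\ge\dim\cA_{n}$ for every $n$.
\end{proposition}
\begin{proof}
The algebra homomorphisms $\Delta\circ\iota$ and $(\iota\otimes\iota)\circ\Delta_{0}$ agree on the generators of $\cA$, hence on $\cA$. For $w\in\cA$ and $u,v\in\cW_{0}$, Lemmas \ref{lem:closed} and \ref{lem:iota} give
\begin{align*}
\langle w\mid u\sh v\rangle
&=\langle\iota(w)\mid u\sh v\rangle
=\langle(\iota\otimes\iota)\Delta_{0}(w)\mid u\otimes v\rangle\\
&=\langle\Delta_{0}(w)\mid u\otimes v\rangle
=\langle w\mid u\ast v\rangle.
\end{align*}
So $\cA$ annihilates every $\ds(u,v)$. Its generators are primitive, so $\Delta_{0}(\cA)\subset\cA\otimes\cA$. Therefore
\[\langle w\mid\ds(u,v)\ast z\rangle=\langle\Delta_{0}(w)\mid\ds(u,v)\otimes z\rangle=0\]
for every $z\in\cW_{0}$.
\end{proof}

\section{A solution in weight 15}
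\subsection{Construction}
Put
\[a\coloneqq y_{2},\qquad b\coloneqq y_{3},\qquad c\coloneqq[a,b].\]
The elements $e_{0}^{2}$ and $e_{0}^{4}$ are primitive, hence so are $\iota(a)$, $\iota(b)$ and $\iota(y_{5})$. It follows that $a$, $b$ and $c$ are doubly primitive. Up to exchanging the two letters, $\iota(a)$ and $\iota(b)$ are the generators $C$ and $[B,C]$ of \cite{willwacher}. The element $y_{5}$ is not primitive for $\Delta_{0}$, but its defect involves only $a$ and $b$, and we can cancel it by taking brackets.

\begin{proposition}\label{prop:theta}
The element
\[\theta\coloneqq[b,[c,[a,y_{5}]]]+[a,[c,[b,y_{5}]]]\]
of weight $15$ is doubly primitive.
\end{proposition}
\begin{proof}
The element $\iota(\theta)$ is a Lie polynomial in primitive elements, so it is primitive. For the other coproduct, put
\[\delta(w)\coloneqq\Delta_{0}(w)+w\otimes1+1\otimes w,\qquad p\wedge q\coloneqq p\otimes q+q\otimes p.\]
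Then $p\wedge q=q\wedge p$, $p\wedge p=0$ and $\delta(y_{5})=a\wedge b$. For a $\Delta_{0}$-primitive element $p$, we have
\[\delta([p,w])=[\Delta_{0}(p),\delta(w)],\qquad[\Delta_{0}(p),q\wedge q']=[p,q]\wedge q'+q\wedge[p,q'].\]
These rules give
\begin{align*}
\delta([a,y_{5}])&=a\wedge c,&\delta([c,[a,y_{5}]])&=[a,c]\wedge c,\\
\delta([b,y_{5}])&=b\wedge c,&\delta([c,[b,y_{5}]])&=[b,c]\wedge c.
\end{align*}
Applying them once more, we obtain
\[\delta(\theta)=[b,[a,c]]\wedge c+[a,c]\wedge[b,c]+[a,[b,c]]\wedge c+[b,c]\wedge[a,c].\]
The second and fourth terms cancel. The first and third cancel as well, because $[b,[a,c]]+[a,[b,c]]=[[a,b],c]=0$ by the Jacobi identity.
\end{proof}

\begin{lemma}\label{lem:free}
The elements $a,b,\theta$ freely generate an associative subalgebra of $\cW_{0}$.
\end{lemma}
\begin{proof}
Order the words in $a,b,y_{5}$ by length and then lexicographically, with $y_{5}>b>a$. The leading word of a product is the product of the leading words. All words in $\theta$ have length $5$, and the sum of those beginning with $y_{5}$ is
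\[y_{5}(acb+bca)=y_{5}(aabb+abab+baba+bbaa).\]
Hence the leading word of $\theta$ is $y_{5}bbaa$. The words $a$, $b$ and $y_{5}bbaa$ begin with different letters, so a product of them determines its factors. Thus distinct monomials in $a,b,\theta$ have distinct leading words and are linearly independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Define $d'_{n}$ by $\sum_{n}d'_{n}t^{n}=(1-t^{2}-t^{3}-t^{15})^{-1}$.

\begin{theorem}[$=$ Theorem \ref{thm:main}]\label{thm:main_body}
We have $\dim\cB_{n}\ge d'_{n}$ for all $n$. Moreover, $d'_{n}>d_{n}$ for $n=15$ and $n\ge17$, and $d'_{n}/d_{n}$ grows exponentially.
\end{theorem}
\begin{proof}
Proposition \ref{prop:theta} and Lemma \ref{lem:free} give $\dim\cA_{n}\ge d'_{n}$, so the first assertion follows from Proposition \ref{prop:annihilate}. For $n\ge15$ we have $d'_{n}\ge d_{n}+d_{n-15}$, and $d_{m}>0$ for every $m\ge0$ except $m=1$. This gives the second assertion.

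Each of the two generating series has a unique pole of smallest modulus, which is simple and positive. It is the positive root of $t^{2}+t^{3}=1$ for $d_{n}$, and that of $t^{2}+t^{3}+t^{15}=1$ for $d'_{n}$. The latter root is strictly smaller, which proves the last assertion.
\end{proof}

\begin{corollary}\label{cor:integral}
Let $\cD\colon\fH^{0}\otimes\bbZ_{(2)}\to\fH^{\ge2}\otimes\bbZ_{(2)}$ be any weight-preserving linear map that is the identity on $\fH^{\ge2}$. Let $M$ be the quotient of $\fH^{0}\otimes\bbZ_{(2)}$ by the span of
\[w-\cD(w)\quad(w\in\fH^{0}),\qquad\ds(u,v)\ast z\quad(u,v,z\in\fH^{\ge2}).\]
Then the weight $n$ part of $M$ needs at least $d'_{n}$ generators. In particular, the Hoffman words do not generate it for $n=15$ or $n\ge17$.
\end{corollary}
\begin{proof}
The map $\cD$ identifies the quotient by the first family with $\fH^{\ge2}\otimes\bbZ_{(2)}$. By Lemma \ref{lem:closed}, each $\ds(u,v)\ast z$ lies in $\fH^{\ge2}+2\fH^{0}$, so $\cD$ does not change it modulo $2$. Hence $M/2M\simeq\cB$, and Theorem \ref{thm:main_body} applies.
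\end{proof}

The corollary applies in particular to the ``drop $1$'' operator of \cite{hmsw}.

\part{The filtration by odd entries}\label{part:two}
\section{Doubled solutions and a derivation}
\subsection{Leading terms}\label{subsec:leading}
Let $\pi\colon\cV\to\cW$ be the projection along $\cV e_{0}$. We grade $\cW$ by the number of odd entries. For $\psi\in\cV$ with $\pi(\psi)\ne0$, the \emph{leading term} $\lt(\psi)$ is the nonzero component of $\pi(\psi)$ of lowest degree for this grading.

The coproduct $\Delta_{\ast}$ does not decrease the number of odd entries. We denote its degree-preserving part by $\Delta_{\odd}$. It is the algebra homomorphism obtained by deleting from $\Delta_{\ast}(y_{k})$ the terms $y_{i}\otimes y_{j}$ with $i$ and $j$ both odd. The lowest component of a $\Delta_{\ast}$-primitive element is $\Delta_{\odd}$-primitive. Accordingly, we say that an element \emph{satisfies the leading terms of the harmonic relations} if it is $\Delta_{\odd}$-primitive.

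\subsection{Doubling}
Let $F\colon\cW\to\cW$ be the injective algebra homomorphism $y_{k}\mapsto y_{2k}$. By definition, it satisfies
\begin{equation}\label{eq:double}
\Delta_{\odd}\circ F=(F\otimes F)\circ\Delta_{\ast}.
\end{equation}

\begin{lemma}\label{lem:double}
Let $\chi\in\cV$ be a homogeneous Lie polynomial of weight at least $2$, and put $\widetilde{\chi}\coloneqq\chi(e_{0}^{2},[e_{0},e_{1}])$. Then $\widetilde{\chi}$ is a Lie polynomial, and the component of $\pi(\widetilde{\chi})$ without odd entries is $F(\pi(\chi))$.
\end{lemma}
\begin{proof}
The first assertion follows from $\ad(e_{0}^{2})=\ad(e_{0})^{2}$. For the second, identify $\cW$ with the left $\cV$-module $\cV/\cV e_{0}$. Then $\pi(f)=f\cdot1$, and
\[e_{0}\cdot1=0,\qquad e_{0}\cdot y_{k}w=y_{k+1}w,\qquad e_{1}\cdot w=y_{1}w.\]
Hence
\[e_{0}^{2}\cdot1=0,\qquad e_{0}^{2}\cdot y_{k}w=y_{k+2}w,\qquad[e_{0},e_{1}]\cdot w=y_{2}w+y_{1}(e_{0}\cdot w).\]
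Both of these operators preserve the span of the words with an odd entry. Modulo that span, $F$ intertwines the actions of $e_{0}$ and $e_{1}$ with those of $e_{0}^{2}$ and $[e_{0},e_{1}]$. Evaluating at $1$ gives the result.
\end{proof}

The doubled elements alone are no serious obstacle. Indeed $u\ast u=F(u)$ for every word $u$ of $\cW$, so the harmonic relations remove the words without odd entries directly. To move to words with an odd entry we use a derivation.

\subsection{A derivation preserving both coproducts}
Let $\partial$ be the derivation of $\cV$ given by $\partial(e_{i})=e_{i}^{2}$. A closely related derivation appears in Willwacher's proof \cite{willwacher}.

\begin{lemma}\label{lem:derivation}
\begin{enumerate}
\item The map $\partial$ preserves the Lie polynomials of weight at least $2$.
\item It preserves $\cW$, commutes with $\pi$, and raises the number of odd entries by exactly one.
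\item It is a coderivation for both $\Delta_{\ast}$ and $\Delta_{\odd}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The assertion (1) follows from $\ad(e_{i}^{2})=\ad(e_{i})^{2}$. For (2), note that $\partial$ preserves $\cV e_{0}$ and that
\begin{equation}\label{eq:partial}
\partial(y_{k})=(k-1)y_{k+1}+y_{k}y_{1}.
\end{equation}
The first summand vanishes for odd $k$, so every surviving term has one more odd entry than $y_{k}$.

For (3), put $Y\coloneqq1+\sum_{k\ge1}y_{k}t^{k}$, so that $\Delta_{\ast}(Y)=Y\otimes Y$. In characteristic $2$, \eqref{eq:partial} reads $\partial(Y)=Y'+Yy_{1}$, where $Y'=dY/dt$. Therefore
\begin{align*}
\Delta_{\ast}(\partial(Y))&=Y'\otimes Y+Y\otimes Y'+(Y\otimes Y)(y_{1}\otimes1+1\otimes y_{1})\\
&=(\partial\otimes1+1\otimes\partial)\Delta_{\ast}(Y).
\end{align*}
Both $\Delta_{\ast}\circ\partial$ and $(\partial\otimes1+1\otimes\partial)\circ\Delta_{\ast}$ are derivations along $\Delta_{\ast}$, so they agree on $\cW$. Taking the parts that raise the number of odd entries by exactly one, we get the same identity for $\Delta_{\odd}$.
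\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}
We use the following known facts. The Lie algebra $\grt_{1}$ contains a free Lie algebra with one generator in each odd weight at least $3$ \cite{brown}, and it embeds in Racinet's double shuffle Lie algebra $\dmr_{0}$ \cite{racinet}, \cite{furusho}. An element $\chi\in\dmr_{0}$ of weight $m$ is a Lie polynomial whose projection to $\fH^{1}\otimes\bbQ$ is primitive for the harmonic coproduct after adding a correction proportional to $\langle\chi\mid y_{m}\rangle y_{1}^{m}$.

\begin{theorem}[$=$ Theorem \ref{thm:second}]\label{thm:second_body}
Let $m=8$ or $m\ge10$. There is a Lie polynomial $\psi\in\cV$ of weight $2m+1$ with $\pi(\psi)\neq0$ such that:
\begin{enumerate}
\item $\lt(\psi)$ is primitive for $\Delta_{\odd}$;
\item every word in $\lt(\psi)$ has exactly one odd entry and has an entry at least $4$.
\end{enumerate}
\end{theorem}
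\begin{proof}
The commutator subalgebra of the free Lie algebra above is nonzero in weight $m$. Ihara brackets have depth at least $2$, so the correction term vanishes on them. Rescale such an element to have coprime integer coefficients, and let $\chi\in\cV$ be its reduction. It is a nonzero Lie polynomial, since the free Lie ring is a direct summand of $\fH$. The element $\pi(\chi)$ is primitive for $\Delta_{\ast}$.

We check that $\pi(\chi)\ne0$. By Lazard elimination, $\chi$ is a polynomial in the elements $\ad(e_{0})^{k-1}(e_{1})$ with $k\ge1$. For the lexicographic order with $e_{0}>e_{1}$, their leading words are the $y_{k}$, which freely generate $\cW$. Hence the leading word of $\chi$ lies in $\cW$.

Now put $\psi\coloneqq\partial(\widetilde{\chi})$. By Lemmas \ref{lem:double} and \ref{lem:derivation}, it is a Lie polynomial, $\pi(\psi)$ has no word without odd entries, and its component with one odd entry is
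\[\omega\coloneqq\partial(F(\pi(\chi))).\]
By \eqref{eq:partial}, the words of $\omega$ that do not contain $y_{1}$ arise by adding $1$ to a single entry of a word of $F(\pi(\chi))$. The original word and the position can be read off from the result, so these terms do not cancel. Thus $\omega\ne0$ and $\lt(\psi)=\omega$.

The assertion (1) follows from \eqref{eq:double} and Lemma \ref{lem:derivation} (3). For (2), the word $e_{1}^{m}$ does not occur in the Lie polynomial $\chi$. Hence every word of $F(\pi(\chi))$ has an entry at least $4$, and $\partial$ lowers no entry.
\end{proof}

\end{document}
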